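\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title{Stable type II blow-up for a higher-order semilinear\\ parabolic equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu+(-\Delta)^mu=u^p$ in $\R^N$, where $m,p\ge2$ are integers and $N$ is large. We prove that every blow-up from radial positive definite initial data, such as a Gaussian, is of type II, and that type II blow-up occurs on an open set of radial data in $L^1\cap L^\infty$. For $m=1$ it is known to be exceptional. For almost every amplitude of smooth positive definite data, the blow-up exponent is $m/(p-1)+O(N^{-1/2})$ instead of $1/(p-1)$. For $m=2$ we find the exact exponent and the final profile.
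\end{abstract}

\section{Introduction}
Let $m\ge2$ and $p\ge2$ be integers. This paper concerns the blow-up of solutions of
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^mu=u^p,\quad & x\in\R^N,\ t>0,\\[3pt]
u(x,0)=u_0(x), & x\in\R^N.
\end{array}\right.
\end{equation}
The nonlinearity is $|u|^p$ for even $p$ and $|u|^{p-1}u$ for odd $p$. Set
$$a:=\frac{2m}{p-1}.$$
For the nonlinearity $|u|^p$ with $p>1+2m/N$, Ishige, Kawakami and Okabe \cite{IKO} identified $|x|^{-a}$ as the borderline singularity: a small multiple of it is an admissible initial function, and a large multiple is not. We ask the opposite question. How does a smooth solution become singular, and does it create this singularity by itself?

If the maximal existence time $T=T(u_0)$ is finite, the blow-up is of \emph{type I} when $(T-t)^{1/(p-1)}\|u(t)\|_\infty$ stays bounded, and of \emph{type II} otherwise. For the second-order equation $\partial_tu-\Delta u=|u|^{p-1}u$ the following is known.
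\begin{itemize}
\item[(a)] If $(N-2)p<N+2$, blow-up is of type I \cite{GK,GMS}.
\item[(b)] If $N\ge11$ and $p$ exceeds the Joseph--Lundgren exponent, type II blow-up occurs for specially chosen radial data \cite{HV,Mi}.
\item[(c)] Type II blow-up is exceptional. Let $(N-2)p>N+2$, and let $\varphi\ge0$ be radial and subject to mild conditions. Among the amplitudes $A$ for which $u_0=A\varphi$ blows up, all but finitely many give type I \cite{MM}.
\end{itemize}

For $m\ge2$ the comparison principle and the monotonicity formula behind these results are not available. Galaktionov and Pohozaev \cite{GP} found the Fujita exponent. Budd, Galaktionov and Williams \cite{BGW} gave formal and numerical evidence, in one dimension, that typical blow-up is self-similar and hence of type I. Ghoul, Nguyen and Zaag \cite{GNZ} constructed type I solutions for odd $m$. Galaktionov \cite{G} derived type II patterns for $m=2$ by formal matching.

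We show that in high dimensions assertion (c) is reversed for every $m\ge2$. The nearest known phenomenon concerns the corotational harmonic map heat flow in dimensions at least seven, which has no self-similar blow-up \cite{BW} and has a stable type II regime \cite{GIN}. Our method is different from those of \cite{BW,GIN}.

Let $X$ be the space of real radial functions in $L^1\cap L^\infty$, and set
$$\cP:=\{\varphi\in X\setminus\{0\}:\ \hat\varphi\ge0\},\qquad A_*(\varphi):=\inf\{A>0:\ T(A\varphi)<\infty\}.$$
The cone $\cP$ contains the Gaussians and $\psi*\psi$ for every nonzero real radial $\psi\in C_0^\infty$. For $\varphi\in\cP$, the number $A_*(\varphi)$ is finite and $T(A\varphi)<\infty$ for all $A>A_*(\varphi)$ (see Section~2). The first theorem covers every blow-up solution in $\cP$.

\begin{theorem}\label{T1}
Let $m,p\ge2$ be integers. There exist $N_0=N_0(m,p)$ and numbers $\delta=\delta(N,m,p)\in(0,1]$, with $\delta=O(N^{-1/2})$ as $N\to\infty$, such that the following holds for $N\ge N_0$. If $u_0\in\cP$ and $T=T(u_0)<\infty$, then
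\begin{equation}\label{eq:1.2}
\|u(t)\|_\infty\ge c\,(T-t)^{-\frac{a}{2+\delta}},\qquad |u(x,t)|\le C(1+|x|^{-a}),\qquad 0<t<T,
\end{equation}
for some $c,C>0$, and $u(x,T):=\lim_{t\to T}u(x,t)$ exists for $x\ne0$. In particular, the blow-up is of type II and takes place only at the origin.
\end{theorem}
Note that $a/(2+\delta)\ge a/3>1/(p-1)$. The behavior persists under radial perturbations, with no condition on their Fourier transform.

\begin{theorem}\label{T2}
Let $N\ge N_0$, $\varphi\in\cP$ and $A>A_*(\varphi)$. Then $A\varphi$ has a neighborhood in $X$ in which every solution blows up and satisfies the conclusions of Theorem~{\rm\ref{T1}}.
\end{theorem}
The next theorem corresponds to assertion (c). It shows that the rate in \eqref{eq:1.2} is nearly exact.

\begin{theorem}\label{T3}
Let $N\ge N_0$ and let $\varphi\in\cP$ be a Schwartz function. For almost every $A>A_*(\varphi)$, the solution with $u_0=A\varphi$ satisfies
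$$c\,(T-t)^{-\frac{a}{2+\delta}}\le\|u(t)\|_\infty\le C\,(T-t)^{-\frac{a}{2-\delta}},\qquad 0<t<T.$$
If $\varphi(x)=e^{-|x|^2}$, this holds for every sufficiently large $A$.
\end{theorem}

For $m=2$ we can be more precise. Set
$$H(\beta):=\beta(\beta+2)(N-2-\beta)(N-4-\beta),\qquad L:=H(a)^{\frac1{p-1}},$$
so that $L|x|^{-a}$ is a singular steady state. For large $N$ the equation $H(\gamma)=pH(a)$ has exactly one root $\gamma\in(a+2,a+3)$, and $\gamma=a+2+O(1/N)$.

\begin{theorem}\label{T4}
Let $m=2$, and let $N$ be sufficiently large in terms of $p$. All solutions in Theorems~{\rm\ref{T1}} and {\rm\ref{T2}} satisfy
$$\lim_{x\to0}|x|^au(x,T)=L,\qquad \liminf_{t\to T}\frac{\log\|u(t)\|_\infty}{|\log(T-t)|}\ge\frac a{\gamma-a}.$$
The solutions in Theorem~{\rm\ref{T3}} satisfy $\|u(t)\|_\infty=(T-t)^{-\frac a{\gamma-a}+o(1)}$ as $t\to T$.
\end{theorem}
Since $C_0^\infty$ functions approximate a Gaussian in $X$, we obtain:
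\begin{corollary}
Let $m=2$, and let $N$ be large in terms of $p$. There is an open subset of $X$, containing nonnegative $C_0^\infty$ functions, whose solutions all develop the borderline singularity $L|x|^{-a}$ through type II blow-up.
\end{corollary}

\begin{remark}
{\rm The proofs need $p$ to be an integer and the data to be radial. We do not prove stability under nonradial perturbations. The number $N_0$ is computable but far from optimal.}
\end{remark}

The mechanism is as follows. The equation for $\hat u$ preserves order. In high dimensions two frequencies with independent directions are nearly orthogonal, so $|\xi|^2$ is nearly additive under convolution. Hence $-\Delta u$ nearly solves the linearized equation. Having a positive Fourier transform, it nearly dominates $\partial_tu$. Thus a time derivative costs about two space derivatives instead of $2m$, which is incompatible with type I blow-up when $m\ge2$.

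Several tools are borrowed. Fourier positivity and the iteration in Lemma~\ref{L2.2} come from Montgomery-Smith \cite{MS}. The expansion \eqref{eq:2.2} is of the kind used in \cite{LS}. Lemma~\ref{L2.1}(b) contains an inequality of B\'enilan--Crandall type \cite{BC}. The energy in Lemma~\ref{L6.2} is that of \cite{GG}.

Section~2 treats the equation for $\hat u$. Section~3 contains the main estimate, from which Theorems~\ref{T1} and \ref{T3} are derived in Section~4. Theorems~\ref{T2} and \ref{T4} are proved in Sections~5 and 6.

\section{Preliminaries}
We use $\hat f(\xi):=(2\pi)^{-N}\int e^{-ix\cdot\xi}f(x)\,dx$, so that $\widehat{fg}=\hat f*\hat g$. The $i$-fold convolution of $f$ is $f^{*i}$, and
$$B_\rho:=\{|\xi|<\rho\},\qquad [f]_\rho:=\int_{B_\rho}f\,d\xi,\qquad v:=\hat u,\qquad M(t):=\|u(t)\|_\infty.$$
The constants $C_0,C_1,C_2,k,b$ depend only on $m$ and $p$. Other constants may depend on $N$ and on the solution.

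\subsection{The equation for the Fourier transform}
The nonlinearity is a polynomial, so the following standard facts result from the kernel estimates in \cite[Section~2.1]{IKO}. For $u_0\in X$ there is a unique maximal solution, and $M(t)\to\infty$ as $t\to T$ if $T<\infty$. For every $n$ it belongs to $C^1((0,T);W^{n,1})$. For each compact $I\subset(0,T)$, the solution map is defined and continuous from a neighborhood of $u_0$ in $X$ into $C(I;W^{n,1})$.

We call $u_0$ \emph{regular} if it lies in every $W^{n,1}$. Then $u$ is smooth in these spaces up to $t=0$, and so are the solutions of the linearized equation with regular data. Their Fourier transforms decrease rapidly, locally uniformly in $t\in[0,T)$. Note that $u(t)$ is always regular for $t>0$.

The function $v$ solves
\begin{equation}\label{eq:2.1}
v(t)=e^{-t|\xi|^{2m}}\hat u_0+\int_0^te^{-(t-s)|\xi|^{2m}}v(s)^{*p}\,ds.
\end{equation}
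Set $w_1:=e^{-t|\xi|^{2m}}\hat u_0$ and, for $n\ge2$,
\begin{equation}\label{eq:2.2}
w_n(t):=\int_0^te^{-(t-s)|\xi|^{2m}}\sum_{n_1+\dots+n_p=n}(w_{n_1}*\dots*w_{n_p})(s)\,ds.
\end{equation}
The linearized equation is
\begin{equation}\label{eq:2.3}
\partial_tz+|\xi|^{2m}z=q*z,\qquad q:=p\,v^{*(p-1)}.
\end{equation}
It preserves order when $v\ge0$.

\begin{lemma}\label{L2.1}
Let $u_0\in\cP$.
\begin{itemize}
\item[{\rm(a)}] We have $v=\sum_nw_n$ and $M(t)=u(0,t)=\|v(t)\|_1$, and $v>0$ for $t>0$. The solution with datum $Au_0$, $A>0$, has transform $\sum_nA^nw_n$. Within $\cP$, increasing $\hat u_0$ increases $v$ and does not increase $T$.
\item[{\rm(b)}] If $u_0$ is regular, then $z:=\sum_nnw_n$ is the solution of \eqref{eq:2.3} with $z(0)=\hat u_0$, and $\partial_tv\le z/t$.
\end{itemize}
\end{lemma}
{\bf Proof.} Regularization by a Gaussian gives $\|\hat u_0\|_1=\|u_0\|_\infty$. The Picard iteration for \eqref{eq:2.1} in $L^1$ preserves the sign and converges on an interval depending only on $\|\hat u_0\|_1$. Hence $v\ge0$ and $\|v\|_1=M$ on $[0,T)$. By induction the partial sums of $\sum w_n$ do not exceed $v$. The sum solves \eqref{eq:2.1}, so it equals $v$. The statements on amplitude and order follow.

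The set $\{v(t)>0\}$ contains the $p$-fold sum of $\{v(s)>0\}$ for $s<t$. Initially it contains two opposite balls. Each such summation gives two opposite balls, or one centered ball, with $p$ times the radius and with centers no farther from the origin. Thus $v>0$ for $t>0$.

Multiplying \eqref{eq:2.2} by $n=n_1+\dots+n_p$ and arguing as above gives the first part of (b). The substitution $s=t\theta$ in \eqref{eq:2.2} shows by induction that $t^{-(n-1)/(p-1)}w_n$ is nonincreasing in $t$. Hence $\partial_tw_n\le nw_n/t$. Integrating in time and summing proves (b). $\Box$

\subsection{Two estimates that are uniform in the dimension}
\begin{lemma}\label{L2.2}
Let $u_0\in\cP$ and $C_0:=(e^{p+1}p^{ap})^{1/(p-1)}$. If $t+\rho^{-2m}\le T$, then $[v(t)]_\rho\le C_0\rho^a$.
\end{lemma}
{\bf Proof.} Set $\rho_j:=p^j\rho$, $t_0:=t$ and $t_{j+1}:=t_j+\rho_{j+1}^{-2m}$. Then $\sup_jt_j<T$. On $[t_j,t_{j+1}]$ we have $v\ge e^{-1}v(t_j)\chi_{B_{\rho_j}}$, so \eqref{eq:2.1} gives
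$$[v(t_{j+1})]_{\rho_{j+1}}\ge e^{-p-1}\rho_{j+1}^{-2m}[v(t_j)]_{\rho_j}^p.$$
Since $a+2m=ap$, the numbers $x_j:=[v(t_j)]_{\rho_j}/(C_0\rho_j^a)$ satisfy $x_{j+1}\ge x_j^p$. They are bounded, so $x_0\le1$. $\Box$
\medskip

In particular $A_*(\varphi)<\infty$ for $\varphi\in\cP$. Let $l$ be the largest integer with $2(p-1)l(l+1)\le N-1$.

\begin{lemma}\label{L2.3}
Let $2\le i\le p$. For $\eta_1,\dots,\eta_i\in\R^N\setminus\{0\}$ set
$$\xi:=\eta_1+\dots+\eta_i,\qquad S:=|\eta_1|^2+\dots+|\eta_i|^2,\qquad\kappa:=|\xi|^2/S.$$
Let $\langle\cdot\rangle$ be the mean over the directions of $\eta_2,\dots,\eta_i$. Then $\langle\kappa^\nu\rangle\le2$ for all integers $|\nu|\le l$. If $\beta$ and $k\ge0$ are integers with $|\beta|+k\le l$, then
\begin{equation}\label{eq:2.4}
\big\langle\kappa^\beta(1+|\xi|^2/\sigma)^{-k}\big\rangle\le4(1+S/\sigma)^{-k},\qquad\sigma>0.
\end{equation}
\end{lemma}
{\bf Proof.} Set $D_j:=|\eta_1+\dots+\eta_j|^2+\sum_{n>j}|\eta_n|^2$. Then $\kappa=\prod_{j=2}^iD_j/D_{j-1}$ and $D_j/D_{j-1}=1+c_j\omega_j$. Here $c_j\in[0,1]$ depends only on the earlier directions. Given those directions, $\omega_j$ is distributed as a coordinate $\omega$ of a uniform point on the unit sphere.

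The mean of $(1+c\omega)^\nu$ is convex in $c$, and $(1+\omega)/2$ has the beta distribution with both parameters $(N-1)/2$. For $1\le n\le l$ this gives
$$\langle(1+\omega)^n\rangle=\prod_{j=0}^{n-1}\frac{N-1+2j}{N-1+j},\qquad\langle(1+\omega)^{-n}\rangle=\prod_{j=1}^n\frac{N-1-j}{N-1-2j}.$$
Both products are at most $e^{l(l+1)/(N-1)}$, because $4l\le N-1$. Successive averaging yields $\langle\kappa^\nu\rangle\le e^{1/2}<2$. Finally, $1+|\xi|^2/\sigma\ge\min\{1,\kappa\}(1+S/\sigma)$ and $\kappa^\beta\min\{1,\kappa\}^{-k}\le\kappa^\beta+\kappa^{\beta-k}$. This gives \eqref{eq:2.4}. $\Box$

\section{Growth of linearized solutions}
In Sections~3, 4 and 6, $u_0\in\cP$ is regular and $T<\infty$. This is no restriction in Theorem~\ref{T1}, since we may restart at a positive time. Fix an integer $k>2m$ with $\binom{k-1}m\ge2^{m+2}pC_0^{p-1}$, and set
$$b:=2k+2m(4pC_0^{p-1}+1),\qquad\alpha:=l-k,\qquad\delta:=\frac b{\alpha-1}.$$
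Choose $N_0>2a+2m+11$ so that $\alpha\ge b+1$ for $N\ge N_0$. Then $0<\delta\le1$, $\delta=O(N^{-1/2})$ and $2\alpha<N$.

For integers $|\beta|\le\alpha$ define, with $\eta_1=\xi-\eta_2-\dots-\eta_p$,
$$J_\beta(t)f(\xi):=p\int\kappa^\beta f(\eta_1)v(\eta_2,t)\cdots v(\eta_p,t)\,d\eta_2\cdots d\eta_p.$$
Since $v$ is radial, Lemma~\ref{L2.3} shows that $J_\beta(t)$ is a positive operator on $L^1$ of norm at most $2pM(t)^{p-1}$. Hence
\begin{equation}\label{eq:3.1}
\partial_ty+|\xi|^{2m}y=J_\beta(t)y,\qquad y(0)=f\in L^1,
\end{equation}
has a unique mild solution in $C([0,T);L^1)$, given by the Neumann series. For $\beta=0$ this is \eqref{eq:2.3}. For $\beta=1$, symmetry gives $J_1(|\xi|^2v)=|\xi|^2v^{*p}$. Therefore
\begin{equation}\label{eq:3.2}
y=|\xi|^2v\quad\mbox{solves \eqref{eq:3.1} with $\beta=1$.}
\end{equation}
The point of the next lemma is that its exponent does not depend on $\beta$ or $N$.

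\begin{lemma}\label{L3.1}
Let $y$ solve \eqref{eq:3.1} with $f\ge0$. If $\rho^{2m}(T-t)\ge1$, then $[y(t)]_\rho\le2^kT^{b/2m}\rho^b\|f\|_1$.
\end{lemma}
{\bf Proof.} For $0\le s\le t$ set
$$\sigma(s):=(t-s+\rho^{-2m})^{-1/m},\qquad\Phi(\xi,s):=\sigma^{-b/2}(1+|\xi|^2/\sigma)^{-k}.$$
Since $\sigma'=\sigma^{m+1}/m$,
\begin{equation}\label{eq:3.3}
\partial_s\Phi\le\frac{k-b/2}m\sigma^m\Phi=-(4pC_0^{p-1}+1)\sigma^m\Phi.
\end{equation}
Let $D(r)$ be the measure of $\{|\eta_2|^2+\dots+|\eta_p|^2\le r\}$ with respect to $\prod_{j\ge2}v(\eta_j,s)\,d\eta_j$. Since $\sigma^m(T-s)\ge1$, Lemma~\ref{L2.2} gives $D(r)\le C_0^{p-1}(r^m+\sigma^m)$. By \eqref{eq:2.4}, the adjoint operator satisfies
\begin{align*}
J_\beta^*\Phi(\eta)&\le4p\,\Phi(\eta)\int_0^\infty\Big(1+\frac r{\sigma+|\eta|^2}\Big)^{-k}dD(r)\\
&=4p\,\Phi(\eta)\int_0^\infty k(1+x)^{-k-1}D\big((\sigma+|\eta|^2)x\big)\,dx\\
&\le4pC_0^{p-1}\Big[\sigma^m+\binom{k-1}m^{-1}(\sigma+|\eta|^2)^m\Big]\Phi(\eta)\\
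&\le\big[(4pC_0^{p-1}+1)\sigma^m+|\eta|^{2m}\big]\Phi(\eta).
\end{align*}
Together with \eqref{eq:3.3}, this gives $\partial_s\Phi-|\xi|^{2m}\Phi+J_\beta^*\Phi\le0$. As $|\xi|^{2m}\Phi$ is bounded, we may test \eqref{eq:3.1} with $\Phi$, and we find that $\int\Phi y\,d\xi$ is nonincreasing in $s$. It remains to note that $\Phi(\cdot,t)\ge2^{-k}\rho^{-b}$ on $B_\rho$ and $\Phi(\cdot,0)\le T^{b/2m}$. $\Box$

\begin{proposition}\label{P3.1}
Let $z$ be as in Lemma~{\rm\ref{L2.1}}. If $t\in[T/2,T)$ and $\rho^{2m}(T-t)\ge1$, then
\begin{align}
[z(t)]_\rho+[\,|\partial_tv(t)|\,]_\rho&\le C\rho^{a+2+\delta},\label{eq:3.4}\\
[\,|\xi|^2v(t)]_\rho&\le C[z(t)]_\rho^{1-1/\alpha}\rho^{b/\alpha}.\label{eq:3.5}
\end{align}
\end{proposition}
{\bf Proof.} Let $g=1$ or $g=1+|\xi|^{2m}$, and let $y_\beta$ solve \eqref{eq:3.1} with $f=g^{1-\beta}|\xi|^{2\beta}\hat u_0$. These data are integrable because $u_0$ is regular and $2\alpha<N$. By \eqref{eq:3.2}, $y_1=|\xi|^2v$.

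Each term of the Neumann series for $[y_\beta(t)]_\rho$ has the form $\int G^\beta d\mu$ with $G$ and the positive measure $\mu$ independent of $\beta$. Indeed, $G$ is the product of the factors $\kappa$ and of the value of $|\xi|^2/g$ at the initial frequency. H\"older's inequality therefore gives
$$[y_0]_\rho\le[y_1]_\rho^{\frac\alpha{\alpha+1}}[y_{-\alpha}]_\rho^{\frac1{\alpha+1}},\qquad[y_1]_\rho\le[y_0]_\rho^{1-\frac1\alpha}[y_\alpha]_\rho^{\frac1\alpha}.$$
For $g=1$ we have $y_0=z$, and the second inequality with Lemma~\ref{L3.1} is \eqref{eq:3.5}.

Now take $g=1+|\xi|^{2m}$. Lemma~\ref{L2.2} gives $[y_1]_\rho\le C_0\rho^{a+2}$. The first inequality and Lemma~\ref{L3.1} then give $[y_0]_\rho\le C\rho^{a+2+\delta}$. Clearly $z\le y_0$. The function $\partial_tv$ solves \eqref{eq:2.3} with initial value at least $-|\xi|^{2m}\hat u_0$. Hence $-y_0\le\partial_tv\le z/t$, and \eqref{eq:3.4} follows. $\Box$

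\section{Proofs of Theorems~\ref{T1} and \ref{T3}}
We have $M'=M^p-\int|\xi|^{2m}v\,d\xi\le M^p$, so $(p-1)(T-t)M(t)^{p-1}\ge1$. Set
$$R(t):=(4pM(t)^{p-1})^{\frac1{2m}},\qquad c_*:=\tfrac12(4p)^{-\frac1{p-1}}.$$
Then $M(t)=2c_*R(t)^a$ and $R(t)^{2m}(T-t)\ge1$. Chebyshev's inequality gives
\begin{equation}\label{eq:4.1}
[v(t)]_{R(t)}\ge\tfrac34M(t)=\tfrac32c_*R(t)^a\quad\mbox{if}\quad M'(t)\ge0.
\end{equation}
For the upper bound on $M$ we use the condition
\begin{equation}\label{eq:4.2}
T(u_0)-T(Au_0)\le C(A-1)\quad\mbox{for $A>1$ close to $1$.}
\end{equation}

\begin{lemma}\label{L4.1}
Let $0<\sigma\le2m$.
\begin{itemize}
\item[{\rm(a)}] Suppose that $[z(t)]_R\le CR^{a+\sigma}$ whenever $t\ge T/2$, $R$ is large, $R^{2m}(T-t)\ge1$ and $[v(t)]_R\ge c_*R^a$. Then $M(t)\ge c(T-t)^{-a/\sigma}$.
\item[{\rm(b)}] Suppose that \eqref{eq:4.2} holds, and that $[z(t)]_{R(t)}\ge cR(t)^{a+\sigma}$ whenever $t$ is close to $T$ and $M'(t)\ge0$. Then $M(t)\le C(T-t)^{-a/\sigma}$.
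\end{itemize}
\end{lemma}
{\bf Proof.} It suffices to treat times close to $T$.

(a) Given $t_0$, let $t_1>t_0$ be the first time with $M(t_1)=4M(t_0)$, and set $R:=R(t_1)$. Then $[v(t_0)]_R\le\frac12c_*R^a$, and $[v(t_1)]_R\ge\frac32c_*R^a$ by \eqref{eq:4.1}. Let $t'$ be the last time in $(t_0,t_1)$ with $[v(t')]_R=c_*R^a$. The hypothesis applies on $[t',t_1]$, so Lemma~\ref{L2.1}(b) gives
$$\tfrac12c_*R^a\le\int_{t'}^{t_1}[z(s)]_R\frac{ds}s\le C(T-t_0)R^{a+\sigma}.$$
Since $M(t_0)=\frac12c_*R^a$, this proves (a).

(b) Given $t$, let $s$ maximize $M$ on $[0,t]$. Then $s$ is close to $T$ and $M'(s)\ge0$. Set $R:=R(s)$ and $\bar n:=[z(s)]_R/[v(s)]_R\ge cR^\sigma$. Fix $\Lambda>0$ with $c_*e^\Lambda>C_0$, and set $A:=e^{\Lambda/\bar n}$. By Jensen's inequality and \eqref{eq:4.1},
$$\sum_nA^n[w_n(s)]_R\ge A^{\bar n}[v(s)]_R>C_0R^a.$$
Lemmas~\ref{L2.1}(a) and \ref{L2.2}, applied to $Au_0$, show that $T(Au_0)<s+R^{-2m}$. By \eqref{eq:4.2},
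$$T-t\le T-s\le C(A-1)+R^{-2m}\le CR^{-\sigma}.$$
Since $M(t)\le M(s)=2c_*R^a$, this proves (b). $\Box$
\medskip

Next we remove the restriction $t+\rho^{-2m}\le T$ from Lemma~\ref{L2.2}.

\begin{lemma}\label{L4.2}
There exist $C_1=C_1(m,p)$ and $\rho_1>0$ such that
\begin{equation}\label{eq:4.3}
[v(t)^{*i}]_\rho\le C_1\rho^{ia},\qquad\rho\ge\rho_1,\quad0\le t<T,\quad1\le i\le p.
\end{equation}
Moreover, for every $\Theta>0$,
\begin{equation}\label{eq:4.4}
\rho^{-a}[\,|v(t)-v(t')|\,]_\rho\to0\quad\mbox{as}\quad\rho\to\infty,
\end{equation}
uniformly for $t,t'\in[T/2,T)$ with $|t-t'|\le\Theta\rho^{-2m}$.
\end{lemma}
{\bf Proof.} Let $\theta\in(0,1)$. Applying \eqref{eq:3.4} with radius $\theta^{-1/2m}\rho$ gives, for large $\rho$,
\begin{equation}\label{eq:4.5}
[\,|\partial_tv(t)|\,]_\rho\le C_\theta\,\rho^{a+3},\qquad T/2\le t\le T-\theta\rho^{-2m}.
\end{equation}
Since $2m>3$, this and Lemma~\ref{L2.2} yield $\rho_1=\rho_1(\theta)\ge(2/T)^{1/2m}$ such that
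$$[v(t)]_\rho\le2C_0\rho^a\quad\mbox{for}\quad\rho\ge\rho_1,\quad t\le T-\theta\rho^{-2m}.$$
Set $\Xi(t):=\sup\{\rho^{-a}[v(s)]_\rho:\rho\ge\rho_1,\ s\le t\}$. This function is continuous and $\Xi(0)\le C_0$. By \eqref{eq:2.4} with $\beta=0$, and since $k/p>a/2$,
\begin{equation}\label{eq:4.6}
[v(t)^{*i}]_\rho\le2^{k+2}\Big(\int(1+|\xi|^2/\rho^2)^{-k/p}v(t)\,d\xi\Big)^i\le C'(\Xi(t)\rho^a)^i
\end{equation}
for $\rho\ge\rho_1$, where $C'=C'(m,p)$. Integrating $\partial_tv\le v^{*p}$ from time $T-\theta\rho^{-2m}$ gives $\Xi\le2C_0+C'\theta\,\Xi^p$. Choose $\theta$ with $C'\theta(4C_0)^p\le C_0$. By continuity $\Xi\le3C_0$, and \eqref{eq:4.6} gives \eqref{eq:4.3}.

By \eqref{eq:4.3}, $[\,|\partial_tv|\,]_\rho\le C\rho^{a+2m}$ for all $t<T$ and $\rho\ge\rho_1$. We use this after time $T-\theta\rho^{-2m}$ and \eqref{eq:4.5} before it, where now $\theta$ is arbitrary. The quantity in \eqref{eq:4.4} is then at most $C\theta+C_\theta\Theta\rho^{3-2m}$. This proves \eqref{eq:4.4}. $\Box$
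\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.} The lower bound follows from \eqref{eq:3.4} and Lemma~\ref{L4.1}(a) with $\sigma=2+\delta$.

Write $u(x,t)=\int j(|x||\xi|)v(\xi,t)\,d\xi$, where $j(r)$ is the mean of $e^{ir\omega}$ over the sphere. This Bessel function and its derivatives are $O((1+r)^{-(N-1)/2})$. Since $a+5<(N-1)/2$, a dyadic decomposition and \eqref{eq:4.3} give
\begin{equation}\label{eq:4.7}
|r^i\partial_r^iu(x,t)|\le C(1+r^{-a}),\qquad r=|x|,\quad0\le i\le5.
\end{equation}
For each $\rho$, $[\,|\partial_tv|\,]_\rho$ is bounded, so $v(t)$ converges in $L^1_{\rm loc}$ as $t\to T$. For $x\ne0$ the tails of the integral defining $u(x,t)$ are uniformly small by \eqref{eq:4.3}. Hence $u(x,T)$ exists. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T3}.} The function $A\mapsto T(A\varphi)$ is finite and nonincreasing on $(A_*,\infty)$. It is thus differentiable almost everywhere, and \eqref{eq:4.2} holds for $u_0=A\varphi$ at each point of differentiability.

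If $u_0=Ae^{-|x|^2}$ and $A$ is large, then $\hat u_0^{*p}\ge(1+|\xi|^{2m})\hat u_0$. This gives $\partial_tv(0)\ge z(0)$, and so $\partial_tv\ge z\ge v$. Hence $v(t)\ge e^t\hat u_0$ and $T(e^tu_0)\ge T-t$. Thus \eqref{eq:4.2} holds in this case too.

Let $t$ be close to $T$ with $M'(t)\ge0$. Set $R:=R(t)$ and $r:=(M(t)/4C_0)^{1/a}$. The lower bound in \eqref{eq:1.2} gives $r^{2m}(T-t)\ge1$, so $[v(t)]_r\le M(t)/4$ by Lemma~\ref{L2.2}. With \eqref{eq:4.1} we obtain
$$[\,|\xi|^2v(t)]_R\ge\tfrac12r^2M(t)\ge cR^{a+2}.$$
Then \eqref{eq:3.5} yields $[z(t)]_R\ge cR^{a+2-\delta}$, and Lemma~\ref{L4.1}(b) applies with $\sigma=2-\delta$. $\Box$

\section{Proof of Theorem~\ref{T2}}
We show that solutions starting near $A\varphi$ enter $\cP$ after a short time. This holds in every dimension.

Fix $A'\in(A_*(\varphi),A)$ and $t_0>0$ with $2t_0<T(A\varphi)$, and set $I:=[t_0,2t_0]$. Let $v$, $\underline v$ and $\tilde v$ be the transforms of the solutions with data $A\varphi$, $A'\varphi$ and $\tilde u_0\in X$, respectively. Set $y:=\tilde v-\underline v$ and $y^0:=v-\underline v$. By Lemma~\ref{L2.1}, $y^0\ge(1-A'/A)v>0$ for $t>0$.

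For $\tilde u_0$ in a fixed neighborhood of $A\varphi$, the $L^1$ and $L^\infty$ norms of $|y|+\underline v$ on $I$ are bounded by some $K\ge1$. Set $\Gamma:=pK^{p-1}$. Expanding $(\underline v+y_+-y_-)^{*p}$ gives
\begin{equation}\label{eq:5.1}
\partial_ty+|\xi|^{2m}y\ge y_+^{*p}-p\,y_-*(|y|+\underline v)^{*(p-1)}.
\end{equation}
The $L^1$ and $L^\infty$ norms of the last term are at most $\Gamma\|y_-\|_1$. For $B\ge1$ set
$$R_j:=(3p/4)^j,\qquad\ell_j:=\exp(-B(p+1)^j),$$
so that $\ell_{j+1}=\ell_j^{p+1}$. There is $c_1>0$ such that $\chi_{B_{R_j}}^{*p}\ge c_1$ on $B_{R_{j+1}}$ for all $j$. To see this, restrict $\eta_2,\dots,\eta_p$ to the ball of radius $1/(4p)$ about $\xi/p$.
\medskip

\noindent{\it Step 1.} We claim that, for large $B$,
\begin{equation}\label{eq:5.2}
y^0\ge2\ell_j\quad\mbox{on}\quad B_{R_j}\times[(1-2^{-j-1})t_0,2t_0],\qquad j\ge0.
\end{equation}
For $j=0$ this follows from positivity. If it holds for $j$, then \eqref{eq:5.1} for $y^0$ gives
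$$y^0\ge e^{-1}\min\{2^{-j-2}t_0,R_{j+1}^{-2m}\}\,c_1\ell_j^p$$
on the set corresponding to $j+1$. For large $B$ the right side is at least $2\ell_j^{p+1}$ for every $j$. This proves \eqref{eq:5.2}, and we fix such a $B$.
\medskip

\noindent{\it Step 2.} Set $h_j:=4B(p+1)^{j+1}R_j^{-2m}$. Since $(3p/4)^4>p+1$, the series $\sum h_j$ converges. Choose $J$ so large that $2\sum_{j\ge J}h_j<t_0$ and, for $j\ge J$,
$$R_j^{2m}\ge2\Gamma,\qquad\Gamma K\ell_{j+1}^2\le\frac{c_1}2\ell_j^p,\qquad\frac{c_1}{2e}R_{j+1}^{-2m}\ell_j^p-K\ell_{j+1}^4\ge\ell_{j+1}.$$
Shrink the neighborhood so that $|y-y^0|\le\ell_J$ on $\R^N\times I$. Set $s_J:=t_0$ and $s_{j+1}:=s_j+2h_j$. We claim that
\begin{equation}\label{eq:5.3}
y\ge\ell_j\quad\mbox{on}\quad B_{R_j}\times[s_j,2t_0],\qquad j\ge J.
\end{equation}
For $j=J$ this follows from \eqref{eq:5.2}. Assume it for $j$. On $[s_j,2t_0]$ the function $y_-$ vanishes in $B_{R_j}$, so \eqref{eq:5.1} and Gronwall's inequality give
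$$\|y_-(t)\|_1\le Ke^{-(R_j^{2m}-\Gamma)(t-s_j)}\le K\ell_{j+1}^2\quad\mbox{for}\quad t\ge s_j+h_j.$$
For these times the right side of \eqref{eq:5.1} is at least $c_1\ell_j^p/2$ on $B_{R_{j+1}}$. Apply Duhamel's formula from time $s_j+h_j$. The initial value is at least $-K$ and is negative only where $|\xi|\ge R_j$. Since $h_j\ge R_{j+1}^{-2m}$, we obtain
$$y(\xi,t)\ge-Ke^{-h_jR_j^{2m}}+\frac{c_1}{2e}R_{j+1}^{-2m}\ell_j^p\ge\ell_{j+1}$$
for $\xi\in B_{R_{j+1}}$ and $t\ge s_{j+1}$. This proves \eqref{eq:5.3}.

Letting $j\to\infty$ gives $\tilde v(2t_0)\ge\underline v(2t_0)>0$ on $\R^N$. Hence $\tilde u(2t_0)\in\cP$, and $T(\tilde u_0)\le T(A'\varphi)<\infty$ by Lemma~\ref{L2.1}. Theorem~\ref{T1}, applied from time $2t_0$, completes the proof. $\Box$

\section{The case $m=2$}
Now $pa=a+4$. The function $H$ increases on $(0,(N-4)/2)$, and $H(a+2)<pH(a)<H(a+3)$ for large $N$. This defines $\gamma$. Set $u_*:=L|x|^{-a}$.

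\subsection{Rescaled limits}
\begin{lemma}\label{L6.1}
Let $t_j\in[T/2,T)$, $\rho_j\to\infty$ and $U_j(x):=\rho_j^{-a}u(x/\rho_j,t_j)$. Along a subsequence, $U_j\to U$ in $C^4_{\rm loc}(\R^N\setminus\{0\})$, and $U_j^i\to U^i$ as tempered distributions for $1\le i\le p$. The limit satisfies
$$\Delta^2U=U^p\ \mbox{ for }x\ne0,\qquad|r^i\partial_r^iU|\le Cr^{-a}\ \ (i\le4),\qquad\hat U\ge0.$$
It is unchanged if $t_j$ is replaced by $t_j'\in[T/2,T)$ with $\rho_j^4|t_j-t_j'|$ bounded.
\end{lemma}
{\bf Proof.} The convergence and the bounds follow from \eqref{eq:4.7}, since $pa<N$. The last statement follows from \eqref{eq:4.4}. In particular, the rescaled solutions $\rho_j^{-a}u(x/\rho_j,t_j+s\rho_j^{-4})$ converge to the time-independent function $U$ on an $s$-interval of length one. Hence $\Delta^2U=U^p$. $\Box$

\begin{lemma}\label{L6.2}
In Lemma~{\rm\ref{L6.1}}, assume also that $[v(t_j)]_{R_j}\ge c_*R_j^a$ for some $R_j$ with $R_j/\rho_j\to\infty$. Then $U=u_*$.
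\end{lemma}
{\bf Proof.} For a radial function $U$ write $U=r^{-a}y(s)$ with $s=\log r$. The equation $\Delta^2U=U^p$ becomes
$$y''''+K_3y'''+K_2y''+K_1y'+H(a)y=y^p.$$
The characteristic roots of the left side are $a$, $a+2$, $a+2-N$ and $a+4-N$. Since $N>2a+4$, we have $K_3>0$ and $K_1<0$. Define
$$E[U](s):=y'''y'-\tfrac12(y'')^2+K_3y''y'+\tfrac12K_2(y')^2+\tfrac12H(a)y^2-\frac{y^{p+1}}{p+1}.$$
Along solutions, $E'=K_3(y'')^2-K_1(y')^2\ge0$. For a limit as in Lemma~\ref{L6.1}, $y$ and its derivatives are bounded. So $y'\in L^2(\R)$, and $y$ tends to equilibria as $s\to\pm\infty$. The equilibria have energy $0$ or $E_*:=(\frac12-\frac1{p+1})L^{p+1}$, and $U=-u_*$ is excluded by $\hat U\ge0$. Thus each limit is $0$, or $u_*$, or has energy increasing strictly from $0$ to $E_*$.

Suppose that $U\ne u_*$. Then $E[U](-\infty)=0$. Any limit $U'$ at the scales $R_j$ is nonzero, so $E[U'](+\infty)=E_*$. Set $e_j:=E[u(t_j)]$, and note that rescaling translates the variable $s$. For large $j$ there are therefore $s_j'<s_j''$, with $s_j''\to-\infty$, such that $e_j(s_j')>3E_*/4$ and $e_j(s_j'')<E_*/4$.

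Let $s_j$ be the last point of $(s_j',s_j'')$ at which $e_j=E_*/2$. By \eqref{eq:4.7} the functions $e_j$ are uniformly Lipschitz on $s\le0$, so $s_j''-s_j$ is bounded below. A limit at the scales $e^{-s_j}$ has energy $E_*/2$ at $s=0$ and at most $E_*/2$ for small $s>0$. This contradicts the three alternatives above. $\Box$

\subsection{The exact growth of the linearized solution}
For $2\le\beta<N-4$ set $f_\beta(\xi):=|\xi|^{\beta-N}$. With $r=|\xi|$, define $\mu_\beta$ by
$$q(t)*f_\beta=\mu_\beta(r,t)\,r^4f_\beta.$$
Since $q$ is radial, $r^4\mu_\beta(r,t)=\int\Psi_\beta(|\zeta|/r)q(\zeta,t)\,d\zeta$. Here $\Psi_\beta(y)$ is the mean of $f_\beta$ over the sphere of radius $y$ about a unit vector. It is continuous, equals $1$ at $y=0$, and is $O(y^{\beta-N})$ at infinity. It is nonincreasing because $f_\beta$ is superharmonic.

Let $G:=|\xi|^{4-N}/(2(N-2)(N-4)|S^{N-1}|)$ be the fundamental solution of $\Delta^2$. Then $G*f_\beta=r^4f_\beta/H(\beta)$. This identity also gives $\int_0^\infty y^3\Psi_\beta\,dy=2(N-2)(N-4)/H(\beta)$. By \eqref{eq:4.3}, $[q]_\rho\le C_2(\rho^4+\rho_1^4)$ for all $\rho>0$, where $C_2:=pC_1$. Integration by parts yields
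\begin{equation}\label{eq:6.1}
\mu_\beta(r,t)\le\frac{8C_2(N-2)(N-4)}{H(\beta)}+C_2\frac{\rho_1^4}{r^4}.
\end{equation}
Fix $\beta_1\ge a+7$ with $\beta_1^2\ge128C_2$, and assume $N\ge2\beta_1+4$. Then
\begin{equation}\label{eq:6.2}
\mu_{\beta_1}\le\tfrac14+C_2\rho_1^4r^{-4}.
\end{equation}

\begin{lemma}\label{L6.3}
Given $\beta\in[2,N-4)$ and $\theta,\Theta>0$, there is $K_*$ with the following property. If $[v(t_1)]_R\ge c_*R^a$, $K_*\le r\le R/K_*$, $T/2\le t\le t_1<T$ and $t_1-t\le\Theta r^{-4}$, then
$$\big|\mu_\beta(r,t)-pH(a)/H(\beta)\big|\le\theta.$$
\end{lemma}
{\bf Proof.} Otherwise take a sequence of counterexamples with $K_*\to\infty$, and rescale by $\rho_j=r_j$ at the corresponding times $t$. By Lemmas~\ref{L6.1} and \ref{L6.2}, the rescaled kernels $q$ converge as distributions to the transform of $pu_*^{p-1}=pH(a)|x|^{-4}$, which is $pH(a)G$. They are nonnegative, and their masses on $B_\rho$ are at most $C(1+\rho^4)$. Hence their integrals against $\Psi_\beta(|\zeta|)$ converge to $pH(a)/H(\beta)$, a contradiction. $\Box$

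\begin{proposition}\label{P6.1}
Let $\epsilon>0$. If $R$ is large and $[v(t_1)]_R\ge c_*R^a$, then
$$cR^{\gamma-\epsilon}\le[z(t_1)]_R\le CR^{\gamma+\epsilon},$$
with constants independent of $R$ and $t_1$.
\end{proposition}
{\bf Proof.} For large $R$ the hypothesis forces $t_1\ge3T/4$. We may assume that $\gamma_\pm:=\gamma\pm\epsilon$ lie in $(a+2,a+3)$. Choose $\theta\in(0,1/4)$ with
$$\frac{pH(a)}{H(\gamma_+)}\le1-2\theta,\qquad\frac{pH(a)}{H(\gamma_-)}\ge1+3\theta,\qquad\frac{pH(a)}{H(\gamma_-+4)}\le1-\theta.$$
By \eqref{eq:6.1} we can choose $K\ge1$ with $\mu_{\gamma_+}\le K^4/4$ for $r\ge\rho_1$. Let $K_*$ be given by Lemma~\ref{L6.3} for these three exponents and $\Theta:=K^4\beta_1/\theta$. Set
$$\Lambda(t):=\Big(\Big(\frac{KK_*}R\Big)^4+\frac\theta{\beta_1}(t_1-t)\Big)^{-1/4},\qquad T/2\le t\le t_1.$$
If $r\le K\Lambda(t)$, then $r\le R/K_*$ and $t_1-t\le\Theta r^{-4}$. Also $\Lambda(T/2)$ is bounded independently of $R$ and $t_1$. Hence there is $r_0\ge\max\{\rho_1,\Lambda(T/2)\}$, independent of $R$ and $t_1$, such that for $r_0\le r\le K\Lambda(t)$,
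\begin{equation}\label{eq:6.3}
\mu_{\gamma_+}\le1-\theta,\qquad\mu_{\gamma_-}\ge1+2\theta,\qquad\mu_{\gamma_-+4}\le1,\qquad r^{-a}\mu_{\gamma_--a}\le\theta.
\end{equation}
The last inequality comes from \eqref{eq:6.1}.
\medskip

\noindent{\it Upper bound.} Set $Y:=(r/\Lambda)^{\beta_1-\gamma_+}$ and $\bar z:=e^{Dt}f_{\gamma_+}(1+Y)$. Since $\beta_1-\gamma_+\ge4$, we have $\Lambda^4Y\le r^4(1+Y)$. Using $\Lambda'/\Lambda=\theta\Lambda^4/(4\beta_1)$ and \eqref{eq:6.2}, we obtain
$$\frac{\partial_t\bar z+r^4\bar z-q*\bar z}{e^{Dt}f_{\gamma_+}}\ge D(1+Y)-\frac\theta4r^4(1+Y)+r^4(1-\mu_{\gamma_+})+\frac34r^4Y-C_2\rho_1^4Y.$$
We estimate the third term on the right in three regions.
\begin{itemize}
\item For $r\le r_0$ it is at least $r^4-C$, by \eqref{eq:6.1}.
\item For $r_0\le r\le K\Lambda$ it is at least $\theta r^4$, by \eqref{eq:6.3}.
\item For $r\ge\max\{r_0,K\Lambda\}$ it is at least $r^4(1-Y/4)$, since $Y\ge K^4$.
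\end{itemize}
So $\bar z$ is a supersolution of \eqref{eq:2.3} for a large $D$ independent of $R$ and $t_1$. As $z(T/2)$ is bounded and rapidly decreasing, $z\le C\bar z$ at $t=T/2$. The function $y:=(z-C\bar z)_+$ is integrable and satisfies $y(t)\le\int_{T/2}^tq*y\,ds$. It vanishes by Gronwall's inequality. Since $\Lambda(t_1)=R/(KK_*)$, integration over $B_R$ gives the upper bound.
\medskip

\noindent{\it Lower bound.} Set
$$\underline z:=f_{\gamma_-}(1-r^{-a}-r^4\Lambda^{-4})_+=(f_{\gamma_-}-f_{\gamma_--a}-\Lambda^{-4}f_{\gamma_-+4})_+.$$
For $r_0\le r\le\Lambda$, \eqref{eq:6.3} gives
$$q*\underline z\ge r^4f_{\gamma_-}(1+\theta-r^4\Lambda^{-4})\ge r^4\underline z+\theta r^4f_{\gamma_-}\ge r^4\underline z+\partial_t\underline z.$$
For $r\ge\Lambda$, both $\underline z$ and $\partial_t\underline z$ vanish. Thus $\underline z$ is a subsolution in $r\ge r_0$, and it vanishes there at $t=T/2$.

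In $B_{r_0}\times[T/2,T)$ we have $\underline z\le1$ and $z\ge v\ge e^{-Tr_0^4}v(T/2)\ge c_2>0$. Gronwall's inequality for $(c_2\underline z-z)_+$ now gives $z\ge c_2\underline z$ everywhere. Integrating at $t=t_1$ gives the lower bound. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T4}.} By Section~5 it suffices to treat regular $u_0\in\cP$. Proposition~\ref{P6.1} and Lemma~\ref{L4.1}(a), with $\sigma=\gamma-a+\epsilon$, give the bound on the lower limit. The solutions in Theorem~\ref{T3} satisfy \eqref{eq:4.2}. For them \eqref{eq:4.1}, Proposition~\ref{P6.1} and Lemma~\ref{L4.1}(b), with $\sigma=\gamma-a-\epsilon$, give the matching upper bound.

Finally, choose $t_j\in[T/2,T)$ with $t_j\to T$ and $M'(t_j)\ge0$. By \eqref{eq:4.1} and Lemma~\ref{L6.2}, for every $\epsilon>0$ there is $K$, independent of $j$, such that
$$\big||x|^au(x,t_j)-L\big|\le\epsilon\quad\mbox{for}\quad K/R(t_j)\le|x|\le1/K.$$
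Letting $j\to\infty$ shows that $|x|^au(x,T)\to L$ as $x\to0$. $\Box$

\end{document}
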